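\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathfrak M}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The extensible no-$(d+2)$-on-a-sphere problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

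\begin{abstract}
For every $d\ge100$, we construct a set $S\subset\Z^d$ with no $d+2$ points on a sphere or a hyperplane and with $|S\cap[n]^d|=\Omega(n)$, which is optimal up to the constant. We also show that, for every $d\ge50$, the number of cospherical $(d+2)$-subsets of $[n]^d$ is $n^{d^2+d-2+o(1)}$. In these dimensions, this confirms a conjecture of Ghosal, Goenka, and Keevash. The set is obtained by weighted sampling and deletion, and the count rests on a duality between the sphere through a set of points and the affine relation among them.
\end{abstract}

\maketitle

\section{Introduction}

How many points can be chosen from $[n]^d$ with no $d+2$ of them on a common sphere or hyperplane? This higher-dimensional form of the no-four-on-a-circle problem of Erd\H{o}s and Purdy was posed by Thiele~\cite{Thi}, and it appears in the book of Brass, Moser, and Pach~\cite[Section~10.1, Problem~4]{BMP}. Slicing the cube into $n$ hyperplanes gives the upper bound $(d+1)n$. Thiele's lower bound $\Omega(n^{1/(d-1)})$ was raised, by random constructions, to $n^{3/(d+1)-o(1)}$ by Suk and White~\cite{SW} and to $n^{\min\{d,4\}/(d+1)-o(1)}$ by Ghosal, Goenka, and Keevash~\cite{GGK}. Dong and Xu~\cite{DX} obtained $n-o(n)$ by an algebraic construction. Their set depends on $n$, so it does not address the \emph{extensible} problem, in which a single infinite set must be large in every cube. Problems of this kind go back to a question of Erde on collinear triples; see \cite{Gho,NNW}. In the plane, Ghosal and Goenka~\cite{GG} recently found an extensible no-four-on-a-circle set of linear growth.

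Their proof needs a sharp count of concyclic quadruples, which comes from the work of Huxley and Konyagin~\cite{HK} on Gaussian integers. No comparable count was known in any dimension $d\ge3$. Let $N_d(n)$ be the number of $(d+2)$-subsets of $[n]^d$ that lie on a sphere; hyperplanes do not count as spheres in this paper. The best bounds, proved in \cite{GGK}, are
\begin{equation}\label{eq:GGK}
 n^{d^2+d-2}\lesssim N_d(n)\lesssim n^{d^2+2d-4+o(1)}+n^{d^2+d}\log n .
\end{equation}
The authors of \cite{GGK} conjectured that the lower bound is close to the truth, and pointed out that this would give a random construction of linear size. We settle both the extensible problem and the counting problem in all but finitely many dimensions.

\begin{theorem}\label{thm:main}
For every $d\ge100$, there are $c>0$ and $S\subset\Z^d$ such that no $d+2$ points of $S$ lie on a sphere or a hyperplane, and $|S\cap[n]^d|\ge cn$ for all sufficiently large $n$.
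\end{theorem}

\begin{theorem}\label{thm:count}
For every $d\ge50$, we have $N_d(n)=n^{d^2+d-2+o(1)}$ as $n\to\infty$.
\end{theorem}

The construction is the one of Ghosal and Goenka~\cite{GG}, which in turn builds on \cite{Gho}. We keep each $x\in\N^d$ with probability about $\alpha/\|x\|_\infty^{d-1}$, and remove the outermost point of every forbidden configuration. In place of their variance estimates we apply the local lemma to intervals of dyadic scales, so only first moments are needed.

Most of the work goes into these first moments. A cospherical set of $d+2$ points in $[n]^d$ that spans $\R^d$ determines two primitive integer vectors: the coefficient vector $s$ of its sphere, and the affine relation $\lambda$ among its points. They are the two kernel vectors of one singular matrix, and so the product of their heights is $O(n^{d+2})$. If $s$ has height at most $n^{d/2-2}$, the circle method bounds the number of points on each sphere. If $\lambda$ has height at most about $n^{2d/3}$, the Cauchy--Schwarz inequality reduces the problem to five equations in many variables. For large $d$, these two ranges cover everything. Sorting singular matrices by their kernel lattices is a familiar idea, used for instance by Katznelson~\cite{Kat}. Since the weights are not uniform, we also need a version of the count for points of very different sizes. We get it by exposing the points from smallest to largest and following the simplest sphere through them.

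\begin{remark}
Our argument does not reach small dimensions, where the two ranges no longer overlap. The statement of Theorem~\ref{thm:main} remains open for $3\le d<100$, and that of Theorem~\ref{thm:count} for $3\le d<50$. We have not tried to optimise these thresholds.
\end{remark}

Section~\ref{sec:proof} derives both theorems from two counting lemmas. Section~\ref{sec:tools} studies hyperplanes and spheres through random points, and Section~\ref{sec:flat} applies this to configurations in hyperplanes. Section~\ref{sec:rel} treats relations of small height, and Section~\ref{sec:sph} combines the two approaches.

\vspace{8pt}
\paragraph{\textbf{Asymptotic notation.}}
Both $a\lesssim b$ and $a=O(b)$ mean $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. Implicit constants depend only on $d$ and $\eps$, and $d\ge50$ throughout. We write $|x|$ for the Euclidean norm, $\|\beta\|$ for the distance from $\beta\in\R$ to $\Z$, and put $\T\defeq\R/\Z$, $e(\beta)\defeq e^{2\pi i\beta}$, and $I_n\defeq[-n,n]\cap\Z$.

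\vspace{8pt}
\paragraph{\textbf{Statement of AI use.}}
This paper, including its proofs, was produced by an AI system. No step relies on a computer calculation.

\section{Proofs of the main results}\label{sec:proof}

A \emph{circuit} is a minimal affinely dependent set of points, and a circuit is \emph{spherical} if it lies on a sphere. A circuit in $\R^d$ has between $3$ and $d+2$ points, and a spherical one has at least $4$. We call a subset of $\Z^d$ \emph{bad} if it is of one of three types:
\begin{itemize}
\item \emph{short}: a circuit with at most $d$ points;
\item \emph{flat}: $d+2$ points on a hyperplane, any $d$ of which are affinely independent;
\item \emph{round}: a spherical circuit with $d+1$ or $d+2$ points.
\end{itemize}
Any $d+2$ points contain a circuit. Hence any $d+2$ points on a sphere or a hyperplane contain a bad set.

For $T\ge1$, let $R_T\defeq[2^T]^d\setminus[2^{T-1}]^d$. Given $\alpha\in(0,1)$, form a random set $Q$ by including each point of $R_T$ with probability $\alpha2^{-(d-1)T}$, independently over all points and all $T$. For $1\le t\le T$, let $Y^{\rm short}_{t,T}$, $Y^{\rm flat}_{t,T}$, and $Y^{\rm round}_{t,T}$ count the bad subsets of $Q$ of each type whose innermost shell is $R_t$ and whose outermost shell is $R_T$. Put $\gamma\defeq1/(4d^2)$.

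\begin{lemma}\label{lem:main}
For $d\ge100$, $\alpha\in(0,1)$, and $1\le t\le T$, we have
\begin{enumerate}
\item $\E Y^{\rm short}_{t,T}=O(\alpha^32^{T/2})$,
\item $\E Y^{\rm flat}_{t,T}=O(\alpha^3(T-t+1)^d2^t)$, and
\item $\E Y^{\rm round}_{t,T}=O(\alpha^32^{(1-\gamma)T})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:iso}
For $3\le k\le d+1$, the cube $[n]^d$ contains $O(n^{dk-2+\eps})$ spherical circuits with $k+1$ points.
\end{lemma}

Parts (a) and (b) of Lemma~\ref{lem:main} are proved in Section~\ref{sec:flat}. Part (c) and Lemma~\ref{lem:iso} are proved in Section~\ref{sec:sph}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A cospherical $(d+2)$-set consists of a spherical circuit with $k+1$ points, for some $3\le k\le d+1$, and $d+1-k$ further points. Lemma~\ref{lem:iso} therefore gives $N_d(n)\lesssim n^{d^2+d-2+\eps}$. The lower bound is in \eqref{eq:GGK}.
\end{proof}

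\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y_{t,T}$ be the sum of the three counts. By Lemma~\ref{lem:main},
\[
 \E Y_{t,T}\lesssim\alpha^32^{T-\gamma(T-t)}.
\]
Take $\alpha$ small in terms of $d$, and choose $T_0$ with $2^{T_0}\ge\alpha^{-2}$. For an interval of integers $J=[t,T]$ with $t\ge T_0$, let $\mathcal A_J$ be the event that
\[
 Y_{t,T}>\alpha^22^{T-\gamma(T-t)/2},\qquad\text{or}\qquad t=T\ \text{ and }\ |Q\cap R_T|<\alpha2^{T-1}.
\]
The variable $|Q\cap R_T|$ has mean at least $\frac34\alpha2^T$ and variance at most $\alpha2^T$. So the inequalities of Markov and Chebyshev give $\Prob(\mathcal A_J)\lesssim\alpha2^{-\gamma|J|/2}$.

The event $\mathcal A_J$ is determined by the shells indexed by $J$, and at most $|J|+\ell$ intervals of size $\ell$ meet $J$. With $\xi_J\defeq\sqrt\alpha\,2^{-\gamma|J|/4}$, we obtain for small $\alpha$ that
\[
 \xi_J\prod_{J'\cap J\ne\emptyset}(1-\xi_{J'})
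 \ge\xi_J\exp\Big(-2\sqrt\alpha\sum_{\ell\ge1}(|J|+\ell)2^{-\gamma\ell/4}\Big)
 \ge\sqrt\alpha\,2^{-\gamma|J|/2}\ge\Prob(\mathcal A_J).
\]
This is the hypothesis of the general Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS}, so any finitely many of the events can be avoided simultaneously. Each event depends on finitely many points. By compactness, there is a set $Q$ that avoids them all.

Discard the points of this set that lie in $[2^{T_0-1}]^d$. From each remaining bad subset, remove a point of largest infinity norm, and call the result $S$. Then $S$ has no bad subset. For every $T\ge T_0$,
\[
 |S\cap R_T|\ge\alpha2^{T-1}-\alpha^22^T\sum_{j\ge0}2^{-\gamma j/2}\ge\alpha2^{T-2}
\]
if $\alpha$ is small. Hence $|S\cap[n]^d|\ge\alpha n/8$ for all $n\ge2^{T_0}$.
\end{proof}

The rest of the paper uses the following setting. We are given integers $2\le n_1\le n_2\le\cdots$, and $x_1,x_2,\dots$ are independent random vectors with $x_i$ uniform in $I_{n_i}^d$. We write $\Pi_k\defeq n_1\cdots n_k$.

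To connect this with $Q$, fix $t_0\le\dots\le t_k$ and put $n_i=2^{t_i}$. Let $\mathcal P$ be a translation-invariant property of tuples of $k+1\ge3$ distinct points. If $u_i\in R_{t_i}$, then $u_i-u_0\in I_{n_i}^d$. Therefore
\begin{equation}\label{eq:transfer}
 \E\big|\{(u_0,\dots,u_k)\in\mathcal P:u_i\in Q\cap R_{t_i}\text{ for all }i\}\big|
 \lesssim\alpha^3n_0\Pi_k\,\Prob\big((0,x_1,\dots,x_k)\in\mathcal P\big).
\end{equation}

\section{Hyperplanes and spheres through random points}\label{sec:tools}

We need some standard geometry of numbers; see \cite{Cas} and \cite[Chapter~3]{TV}. Let $\Lambda$ be a lattice of rank $r\le d+1$, and let $K$ be a symmetric convex body in its span with successive minima $\sigma_1,\dots,\sigma_r$. Then
\begin{equation}\label{eq:minima}
 |\Lambda\cap LK|\asymp\prod_{i=1}^r\max\{1,L/\sigma_i\}\qquad\text{for all }L>0.
\end{equation}
By Minkowski's second theorem, it follows that
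\begin{equation}\label{eq:volume}
 |\Lambda\cap K|\asymp\operatorname{vol}(K)/\det\Lambda\quad\text{if $K$ contains $r$ independent vectors of $\Lambda$.}
\end{equation}
Also, for a rational subspace $V\subset\R^d$, the lattices $V\cap\Z^d$ and $V^\perp\cap\Z^d$ have the same determinant.

We next record a classical estimate for theta functions (compare \cite{MSW}). Fix $j\le d$, an integer $n\ge2$, and any choice of signs. For $\theta=(\theta_0,\dots,\theta_j)\in\T^{j+1}$, let
\[
 F(\theta)\defeq n^{-j}\sum_{x\in\Z^j}e^{-\pi|x|^2/n^2}\,e\Big(\theta_0\sum_{l=1}^j\pm x_l^2+\sum_{l=1}^j\theta_lx_l\Big).
\]
Let $\M(L)$ be the set of $\theta$ with $\|\theta_0\|\le L/n^2$ and $\|\theta_l\|\le L/n$ for $1\le l\le j$.

\begin{lemma}\label{lem:theta}
With $L$ running over the powers of two in $[1,2n]$, we have
\[
 |F(\theta)|\lesssim\sum_LL^{-j/2}\,\big|\{\rho\in[L]:\rho\theta\in\M(L)\}\big|.
\]
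\end{lemma}

\begin{proof}
By Dirichlet's theorem, $\theta_0=u/\rho+\eta$ with $\gcd(u,\rho)=1$, $\rho\le n$, and $|\eta|\le1/(\rho n)$. Put $L_0\defeq\rho(1+4n^4\eta^2)^{1/2}\le3n$. The sum $F$ is a product of $j$ one-dimensional sums. Split each into residue classes modulo $\rho$ and apply Poisson summation. Quadratic Gauss sums modulo $\rho$ with leading coefficient $\pm u$ have absolute value at most $\sqrt{2\rho}$, so the $l$-th factor is
\[
 \lesssim L_0^{-1/2}\sum_{v\in\Z}\exp\big(-\pi n^2(\rho\theta_l-v)^2/L_0^2\big)\lesssim L_0^{-1/2}\exp\big(-n^2\|\rho\theta_l\|^2/L_0^2\big).
\]
Let $L_1\defeq n\max_{l\ge1}\|\rho\theta_l\|$, and let $L$ be the least power of two with $L\ge\max\{\rho,n^2\|\rho\theta_0\|,L_1\}$. Then $L\le2n$, $\rho\theta\in\M(L)$, and $L\lesssim L_0+L_1$. Hence $|F(\theta)|\lesssim L_0^{-j/2}e^{-(L_1/L_0)^2}\lesssim L^{-j/2}$.
\end{proof}

We treat hyperplanes and spheres through the origin together, using two models.
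\begin{itemize}
\item In the \emph{linear model}, $D\defeq d$, $z(x)\defeq x$, and $|s|_n\defeq|s|$ for $s\in\R^D$.
\item In the \emph{spherical model}, $D\defeq d+1$, $z(x)\defeq(|x|^2,x)$, and $|s|_n\defeq(n^2a^2+|b|^2)^{1/2}$ for $s=(a,b)\in\R\times\R^d$.
\end{itemize}
In both models, $|s\cdot z(x)|\le2dn|s|_n$ for $x\in I_n^d$. For a primitive $s\in\Z^D$, let $\Lambda_{s,n}$ be the projection of $\Z^D$ along $s$, orthogonal with respect to $|\cdot|_n$. We say that $s$ is \emph{$n$-regular} if $|v|_n\ge c_0/n$ for all nonzero $v\in\Lambda_{s,n}$. Here $c_0>0$ is a sufficiently small constant depending on $d$.

\begin{lemma}\label{lem:regular}
Let $W$ be the lattice of vectors in $\Z^D$ orthogonal to $z(x)$ for all $x$ in a given subset of $I_n^d$. Let $s\in W$ be primitive, and let $w$ be the minimum of $|\cdot|_n$ on $W\setminus\{0\}$. If $W=\Z s$ or $|s|_n\le nw^2$, then $s$ is $n$-regular.
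\end{lemma}

\begin{proof}
Suppose that $|v-\beta s|_n<c_0/n$ for some $\beta\in\R$ and $v\in\Z^D\setminus\Z s$. For each given point $x$, the integer $v\cdot z(x)$ has absolute value less than $2dc_0<1$. Hence $v\in W$, and so $W\ne\Z s$. The lattice $\Z s+\Z v\subset W$ has determinant at most $c_0|s|_n/n\le c_0w^2$ with respect to $|\cdot|_n$. It thus contains a nonzero vector of norm at most $2\sqrt{c_0}\,w<w$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:point}
Let $s$ be $n$-regular, and let $x$ be uniform in $I_n^d$. Then
\[
 \Prob(s\cdot z(x)=0)\lesssim\frac1{n|s|_n}\times
 \begin{cases}1&\text{in the linear model},\\ n^\eps\big(1+|s|_nn^{2-d/2}\big)&\text{in the spherical model}.\end{cases}
\]
\end{lemma}

\begin{proof}
The uniform measure on $I_n^d$ is at most a constant times the weight $n^{-d}e^{-\pi|x|^2/n^2}$. In the linear model, orthogonality and Poisson summation give
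\[
 \Prob(s\cdot x=0)\lesssim\int_0^1\sum_{v\in\Z^d}e^{-\pi n^2|\beta s-v|^2}\,d\beta=\frac1{n|s|}\sum_{v\in\Lambda_{s,n}}e^{-\pi n^2|v|^2}.
\]
The last sum is $O(1)$, because the points of $\Lambda_{s,n}$ are $(c_0/n)$-separated.

In the spherical model, the probability is $\lesssim\int_0^1|F(\beta s)|\,d\beta$, where $j=d$ and all signs are positive. Let $N(L)$ count the vectors of $\Lambda_{s,n}$ of norm at most $DL/n$. If $\beta s\in\M(L)$, then $|\beta s-v|_n\le DL/n$ for some $v\in\Z^D$. So the set of such $\beta\in\T$ has measure $\lesssim LN(L)/(n|s|_n)$. Since $\beta\mapsto\rho\beta$ preserves measure on $\T$, Lemma~\ref{lem:theta} gives
\[
 \Prob(s\cdot z(x)=0)\lesssim\frac1{n|s|_n}\sum_LL^{2-d/2}N(L).
\]
Regularity gives $N(1)\lesssim1$. Each vector counted by $N(2n)$ is the projection of an integer point within distance $O(1)$ of the segment from $0$ to $s$, so $N(2n)\lesssim|s|_n$. By \eqref{eq:minima}, $L^{2-d/2}N(L)$ is comparable to a function whose logarithm is convex in $\log L$. Up to a constant, its maximum on $[1,2n]$ is therefore attained at an endpoint. Each of the $O(\log n)$ terms is thus $\lesssim1+|s|_nn^{2-d/2}$.
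\end{proof}

Let $W_k$ be the lattice of vectors in $\Z^D$ orthogonal to $z(x_1),\dots,z(x_k)$. If these $k$ vectors are linearly independent, let $w_k$ be the minimum of $|\cdot|_{n_k}$ on $W_k\setminus\{0\}$. Otherwise put $w_k\defeq\infty$. We also set $W_0\defeq\Z^D$ and $w_0\defeq1$. The next lemma says that $w_k$ is rarely much smaller than $\Pi_k^{1/(D-k)}$, whatever the sizes $n_i$ are.

\begin{lemma}\label{lem:seq}
Let $1\le k\le d-1$, $r\defeq D-k$, and $X\ge1$. Then
\[
 \Prob(w_k\le X)\lesssim\frac{X^r}{\Pi_k}\times
 \begin{cases}(\log2X)^k&\text{in the linear model},\\ n_k^\eps\big(1+\min\{X,\Pi_k^{1/r}\}\,n_k^{2-d/2}\big)&\text{in the spherical model}.\end{cases}
\]
In the spherical model with $k\le d-2$, the last factor is $O(n_k^\eps)$.
\end{lemma}

\begin{proof}
The final assertion holds because $\Pi_k^{1/r}\le n_k^{(d-2)/3}\le n_k^{d/2-2}$ when $k\le d-2$. For the main assertion we use induction on $k$. We may assume $X\le\Pi_k^{1/r}$, since otherwise the bound is trivial. Put $\phi\defeq1$ in the linear model and $\phi\defeq n_k^\eps(1+Xn_k^{2-d/2})$ in the spherical model.

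Condition on $x_1,\dots,x_{k-1}$. The event $w_k\le X$ requires $w_{k-1}\le X$, and in that case $W_{k-1}$ has rank $r+1$. Let $w\ge w_{k-1}$ be the minimum of $|\cdot|_{n_k}$ on $W_{k-1}\setminus\{0\}$. We claim that
\begin{equation}\label{eq:step}
 \Prob(w_k\le X\mid x_1,\dots,x_{k-1})\lesssim\frac{\phi X^r}{n_kw^{r+1}}.
\end{equation}
If $X>n_kw^2$, then the right-hand side is at least $(n_kw)^{r-1}\ge1$. Otherwise, every primitive $s\in W_{k-1}$ with $|s|_{n_k}\le X$ is $n_k$-regular by Lemma~\ref{lem:regular}. For any $X'$, there are $O((X'/w)^{r+1})$ nonzero vectors $s\in W_{k-1}$ with $|s|_{n_k}\le X'$. A union bound using Lemma~\ref{lem:point}, over dyadic ranges $X'\le X$, gives \eqref{eq:step} because $r\ge1$.

It follows that
\[
 \Prob(w_k\le X)\lesssim\frac{\phi X^r}{n_k}\,\E\big[w_{k-1}^{-(r+1)}\mathbf 1\{w_{k-1}\le X\}\big].
\]
For $k=1$, the expectation is $1$. For $k\ge2$, split it into $O(\log2X)$ dyadic ranges and apply the induction hypothesis. The result is $O((\log2X)^k/\Pi_{k-1})$ in the linear model and $O(n_k^\eps/\Pi_{k-1})$ in the spherical model, as required.
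\end{proof}

\section{Short and flat sets}\label{sec:flat}

For $1\le k\le d-1$, let $\Delta_k$ be the determinant of the lattice of integer points in the span of $x_1,\dots,x_k$ if these vectors are linearly independent. Otherwise let $\Delta_k\defeq\infty$.

\begin{lemma}\label{lem:det}
We have $\E[\Delta_k^{-1}]\lesssim n_k^\eps/\Pi_k$ for $1\le k\le d-1$, and $\E[\Delta_{d-1}^{-2}]\lesssim1/\Pi_{d-1}$.
\end{lemma}

\begin{proof}
Work in the linear model. When $\Delta_k$ is finite, $\Delta_k=\det W_k$, so Minkowski's theorem gives $w_k^{d-k}\lesssim\Delta_k\lesssim\Pi_k$. By Lemma~\ref{lem:seq}, $\Prob(\Delta_k\le X)\lesssim X(\log2X)^k/\Pi_k$ for $X\ge1$. Summing over powers of two $X\lesssim\Pi_k$ gives both bounds.
\end{proof}

Let $i>k$, and suppose that $\Delta_k$ is finite. Since $x_1,\dots,x_k\in I_{n_i}^d$, the estimate \eqref{eq:volume} yields
\begin{equation}\label{eq:span}
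 \Prob\big(x_i\in\operatorname{span}(x_1,\dots,x_k)\mid x_1,\dots,x_k\big)\lesssim n_i^{k-d}/\Delta_k.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:main} (a)]
Let $2\le k\le d$. If $0,x_1,\dots,x_k$ form a circuit, then $x_1,\dots,x_{k-1}$ are independent and $x_k$ lies in their span. By \eqref{eq:span} and Lemma~\ref{lem:det}, this has probability $O(n_k^{k-d+\eps}/\Pi_k)$. Apply \eqref{eq:transfer} with $t_0=t$ and $t_k=T$, and sum over the $O(T^d)$ choices of the intermediate shells. The expected number of circuits in $Q$ with $k+1$ points, innermost shell $R_t$, and outermost shell $R_T$ is therefore
\begin{equation}\label{eq:circuits}
 O\big(\alpha^3\,2^t\,2^{(k-d+\eps)T}\big).
\end{equation}
For $k\le d-1$, this is $O(\alpha^32^{\eps T})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main} (b)]
If $0,x_1,\dots,x_{d+1}$ form a flat set, then $x_1,\dots,x_{d-1}$ are independent and their span contains $x_d$ and $x_{d+1}$. By \eqref{eq:span} and Lemma~\ref{lem:det}, this has probability
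\[
 \lesssim\frac{\E[\Delta_{d-1}^{-2}]}{n_dn_{d+1}}\lesssim\frac1{\Pi_{d+1}}.
\]
By \eqref{eq:transfer}, each choice of shells contributes $O(\alpha^32^t)$. There are at most $(T-t+1)^d$ choices.
\end{proof}

\section{Relations of small height}\label{sec:rel}

For $3\le k\le d+1$, let $\mathcal E_k$ be the event that $0,x_1,\dots,x_k$ are distinct and form a spherical circuit. On this event, there is a primitive $\lambda\in\Z^k$, unique up to sign, with $\sum_i\lambda_ix_i=0$. All its entries are nonzero. A sphere through the origin has an equation $|x|^2=c\cdot x$, so $\sum_i\lambda_i|x_i|^2=0$ as well. We call $\lambda$ the \emph{relation}, and define its \emph{height} by
\[
 h(\lambda)\defeq\max_i|\lambda_i|n_i.
\]
Cramer's rule gives $n_k\le h(\lambda)\lesssim\Pi_k$.

Let $c_1,\dots,c_d$ be the columns of the matrix with rows $x_1,\dots,x_k$. They are independent and uniform on the integer points of the box $K\defeq\prod_i[-n_i,n_i]$. On $\mathcal E_k$ they span $\lambda^\perp$, and
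\begin{equation}\label{eq:quad}
 q_\lambda(c_1)+\dots+q_\lambda(c_d)=0,\qquad\text{where }q_\lambda(c)\defeq\sum_{i=1}^k\lambda_ic(i)^2.
\end{equation}
Projecting along a coordinate shows that $K\cap\lambda^\perp$ has volume $\lesssim|\lambda|\Pi_k/h(\lambda)$. By \eqref{eq:volume}, every $\lambda$ that can occur as the relation therefore satisfies
\begin{equation}\label{eq:column}
 |\Z^k\cap\lambda^\perp\cap2K|\lesssim\Pi_k/h(\lambda).
\end{equation}

For $y\in\Z^4$, put $\zeta(y)\defeq(y_1^2+y_2^2-y_3^2-y_4^2,\,y)\in\Z^5$. For $h\ge n\ge2$ and $\theta\in\T^5$, define
\[
 G_{n,h}(\theta)\defeq\E\,e\big(\mu\,\theta\cdot\zeta(y)\big),
\]
where $y$ is uniform in $I_n^4$ and, independently, $\mu$ is a uniform nonzero integer with $|\mu|\le h/n$. This function is real and is bounded by $1$ in absolute value.

\begin{lemma}\label{lem:CS}
For every $h\ge n_k$, we have
\[
 \Prob\big(\mathcal E_k\text{ and }h/2<h(\lambda)\le h\big)\lesssim\frac{h^{k-d+4}}{\Pi_k}\int_{\T^5}\prod_{i=1}^k|G_{n_i,h}(\theta)|\,d\theta.
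\]
\end{lemma}

\begin{proof}
Fix a possible relation $\lambda$ in this range. By \eqref{eq:column}, the columns $c_5,\dots,c_d$ all lie in $\lambda^\perp$ with probability $O(h^{4-d})$. Condition on these columns, and let
\[
 f(u)\defeq\Prob\big(c_1,c_2\in\lambda^\perp\text{ and }q_\lambda(c_1)+q_\lambda(c_2)=u\big).
\]
The probability that $c_1,\dots,c_4\in\lambda^\perp$ and \eqref{eq:quad} holds is $\sum_uf(u)f(u_0-u)$ for some integer $u_0$. By the Cauchy--Schwarz inequality, this is at most
\[
 \sum_uf(u)^2=\Prob\Big(\sum_{i=1}^k\lambda_i\zeta(y_i)=0\Big),
\]
where the $y_i$ are independent and uniform in $I_{n_i}^4$. Now sum over all $O(h^k/\Pi_k)$ vectors $\lambda$ with $0<|\lambda_i|\le h/n_i$. By orthogonality, the average of the last probability over these vectors is $\int\prod_iG_{n_i,h}$.
\end{proof}

\begin{lemma}\label{lem:moment}
There is $C=C(\eps)$ such that, for every even $p\ge20$ and all $n\ge2$ and $n\le h\le n^{(2p-7)/3}$,
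\[
 \int_{\T^5}G_{n,h}(\theta)^p\,d\theta\le C^pn^{\eps-1}h^{-5}.
\]
\end{lemma}

\begin{proof}
Put $H\defeq\lfloor h/n\rfloor$, so that the target is $C^pn^\eps H^{-5}n^{-6}$. The integral equals the probability that
\begin{equation}\label{eq:system}
 \mu_1\zeta(y_1)+\dots+\mu_p\zeta(y_p)=0,
\end{equation}
where the pairs $(\mu_i,y_i)$ are independent copies of $(\mu,y)$.

\emph{Case 1: $H\le n$.} Since $|G_{n,h}|\le1$, it suffices to bound the twelfth moment. In \eqref{eq:system} we may replace the uniform measure on $I_n^4$ by the Gaussian weight, at the cost of a constant factor. So it suffices to bound $\int\widetilde G^{12}$, where $\widetilde G(\theta)\defeq\E_\mu F(\mu\theta)$ and $F$ has $j=4$ and the signs of $\zeta$. Lemma~\ref{lem:theta} and the divisor bound give
\begin{equation}\label{eq:gL}
 |\widetilde G(\theta)|\lesssim n^\eps\sum_LL^{-1}g_L(\theta),\qquad\text{where }g_L(\theta)\defeq\frac{|\{\nu\in[HL]:\nu\theta\in\M(L)\}|}{HL}.
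\end{equation}

Suppose that $g_L(\theta)\ge\delta\ge C_1L/n$, where $C_1$ is a large constant. Regard $\theta$ as a real vector, and for each $\nu$ counted by $g_L(\theta)$, let $v(\nu)\in\Z^5$ be a nearest integer point to $\nu\theta$. For each coordinate $l$, the points $(\nu,v_l(\nu))$ lie in a symmetric parallelogram of area $4HL^2/n$. If two of them were independent, then \eqref{eq:volume} would give $g_L(\theta)\lesssim L/n$, a contradiction. Hence all the vectors $(\nu,v(\nu))$ are positive multiples of one primitive vector, whose first coordinate we call $\rho$. The largest multiplier is at least $\delta HL$. Dividing by it gives
\[
 \rho\le1/\delta\qquad\text{and}\qquad\rho\theta\in\M\big(1/(\delta H)\big).
\]
The set of $\theta$ admitting such a $\rho$ has measure $O(\delta^{-6}H^{-5}n^{-6})$. Summing over dyadic $\delta\le1$, we get $\int g_L^{12}\lesssim(L/n)^{12}+H^{-5}n^{-6}$. By \eqref{eq:gL} and the triangle inequality in $L^{12}(\T^5)$,
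\[
 \int\widetilde G^{12}\lesssim n^\eps\big(n^{-12}+H^{-5}n^{-6}\big)\lesssim n^\eps H^{-5}n^{-6}.
\]
When $H=n$, the same bound holds if $\mu=0$ is allowed, since this adds only $O(1/n)$ to the right-hand side of \eqref{eq:gL}.

\emph{Case 2: $H>n$.} We allow $\mu_i=0$, which costs a factor of at most $(3/2)^p$. Given $y_1,\dots,y_p$, let $r$ be the rank of $\zeta(y_1),\dots,\zeta(y_p)$. The solutions $(\mu_i)$ of \eqref{eq:system} form a lattice of rank $p-r$.

Suppose that $r=5$. In any norm, a ball of radius $H$ in dimension $p-5$ is covered by $(5H/n)^{p-5}$ balls of radius $n/2$. So this lattice has at most $(5H/n)^{p-5}$ times as many points in $I_H^p$ as in $I_n^p$. Averaging over the $y_i$ and using the last sentence of Case~1, we see that rank $5$ contributes at most
\[
 C^p(n/H)^5n^{\eps-11}=C^pn^\eps H^{-5}n^{-6}.
\]

Suppose that $r\le4$. Then \eqref{eq:system} has conditional probability at most $H^{-r}$. For a subspace $U\subset\R^5$ of dimension $r$, we claim that $\Prob(\zeta(y)\in U)\lesssim n^{-a_r}$, where
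\[
 (a_0,a_1,a_2,a_3,a_4)=(4,3,2,2,1).
\]
For $r\le2$, the point $y$ is confined to a subspace of dimension $r$. For $r=4$, it satisfies a nonzero polynomial equation. For $r=3$, either $y$ is confined to a plane, or $U$ is the graph of a linear function on a three-dimensional subspace of $\R^4$. The form $y_1^2+y_2^2-y_3^2-y_4^2$ does not vanish identically on such a subspace, so again there are $O(n^2)$ possibilities for $y$. This proves the claim.

Choosing $r$ of the vectors $\zeta(y_i)$ as a basis, we find that rank $r$ contributes at most $C^pH^{-r}n^{-a_r(p-r)}$. This is at most $C^pH^{-5}n^{-6}$ for all $r\le4$ provided that
\[
 \frac{\log H}{\log n}\le\min\Big\{\frac{4p-6}5,\ \frac{3p-9}4,\ \frac{2p-10}3,\ p-6,\ p-10\Big\}.
\]
For $p\ge20$ the minimum is $(2p-10)/3$, so this follows from the hypothesis on $h$.
\end{proof}

\section{Spherical circuits}\label{sec:sph}

Throughout this section we use the spherical model. The following lemma links the height of a sphere to the height of the relation.

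\begin{lemma}\label{lem:dual}
Write $n=n_{d+1}$. Suppose that $x_1,\dots,x_{d+1}$ span $\R^d$ and lie on the sphere $a|x|^2+b\cdot x=0$, where $s=(a,b)$ is primitive and $a\ne0$. Let $\lambda$ be primitive with $\sum_i\lambda_ix_i=0$. Then $s$ is $n$-regular and
\[
 |s|_n\,h(\lambda)\lesssim n\Pi_{d+1}.
\]
If $\lambda_{d+1}\ne0$, then $s$ is also $n_d$-regular and $|b|\lesssim n_d\Pi_d$.
\end{lemma}

\begin{proof}
The square matrix $M$ with rows $z(x_1),\dots,z(x_{d+1})$ has rank $d$. Its right and left kernels are spanned by $s$ and $\lambda$. Its adjugate is therefore $g\,s\lambda^{\mathsf T}$ for a nonzero integer $g$. The minor that omits row $i$ and the first column is $O(\Pi_{d+1}/n_i)$. A minor that omits row $i$ and another column is $O(n\Pi_{d+1}/n_i)$, and it is $O(n_d\Pi_d)$ if $i=d+1$. This gives both inequalities. We have $W_{d+1}=\Z s$, and also $W_d=\Z s$ if $\lambda_{d+1}\ne0$. So regularity follows from Lemma~\ref{lem:regular}.
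\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
Take $n_i=n$ for all $i$. After translating one point of the circuit to the origin, it suffices to show that
\begin{equation}\label{eq:isogoal}
 \Prob(\mathcal E_k)\lesssim n^{\eps-d-2}.
\end{equation}
There are $O(\log n)$ dyadic ranges for $h(\lambda)$, so we may treat them separately.

\emph{Case 1: $k\le d-2$.} Fix a possible relation $\lambda$, and let $H\defeq\|\lambda\|_\infty$. We claim that the columns lie in $\lambda^\perp$ and satisfy \eqref{eq:quad} with probability
\begin{equation}\label{eq:smallk}
 O\big(n^\eps(Hn)^{-d}(H/n)^2\big).
\end{equation}
For $H\ge n$, this follows from \eqref{eq:column} alone. Let $H<n$. Since $k\ge3$, two entries of $\lambda$ have the same sign, say $\lambda_1$ and $\lambda_2$. Let $v\in\lambda^\perp$ be the primitive vector parallel to $(\lambda_2,-\lambda_1,0,\dots,0)$. Then $\|v\|_\infty\le H$, and $q_\lambda(v)$ is a nonzero multiple of $\lambda_1\lambda_2(\lambda_1+\lambda_2)\ne0$.

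A line in direction $v$ through an integer point of $K\cap\lambda^\perp$ contains $\gtrsim n/H$ integer points of $2K\cap\lambda^\perp$. By \eqref{eq:column}, there are $O(n^{k-2})$ such lines. Fix $c_3,\dots,c_d$ and the lines containing $c_1$ and $c_2$. After completing squares, \eqref{eq:quad} becomes a representation of a fixed integer of size $n^{O(1)}$ as a sum of two squares. It has $O(n^\eps)$ solutions. The total number of choices is $\lesssim n^\eps n^{2(k-2)}(n^{k-1}/H)^{d-2}$, which proves \eqref{eq:smallk}. A dyadic range of $H$ contains $O(H^k)$ vectors $\lambda$, and $k+2\le d$, so \eqref{eq:isogoal} follows.

\emph{Case 2: $k\ge d-1$ and $h(\lambda)\le n^{d/2+4}$.} Let $p\ge d-2$ be the largest even integer not exceeding $k$. Then $(2p-7)/3\ge d/2+4$, because $d\ge50$. By Lemmas~\ref{lem:CS} and~\ref{lem:moment}, each dyadic range with $n\le h\le n^{d/2+4}$ contributes
\[
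 \lesssim\frac{h^{k-d+4}}{n^k}\cdot n^{\eps-1}h^{-5}=n^{\eps-d-2}(h/n)^{k-d-1}\le n^{\eps-d-2}.
\]

\emph{Case 3: $k\ge d-1$ and $h(\lambda)>n^{d/2+4}$.} Given this event, the vectors $x_1,\dots,x_{d+1}$ span $\R^d$ with probability $\gtrsim1$. When they do, the $d$ vectors $x_i$ with $i\ne k$ are independent, so they lie on a sphere through the origin. This sphere contains $x_k$, because $\sum_{i\le k}\lambda_iz(x_i)=0$ and $\lambda_k\ne0$. Apply Lemma~\ref{lem:dual}, with $\lambda$ padded by zeros. The primitive coefficient vector $s=(a,b)$ of the sphere is $n$-regular, and $|s|_n\lesssim n^{d/2-2}$.

There are $O(X^{d+1}/n)$ vectors $s$ with $a\ne0$ and $|s|_n\le X$. By Lemma~\ref{lem:point}, each dyadic range $|s|_n\asymp X\lesssim n^{d/2-2}$ contributes
\[
 \lesssim\frac{X^{d+1}}n\cdot\frac{n^\eps}{(nX)^{d+1}}=n^{\eps-d-2}.
\]
This proves \eqref{eq:isogoal} in all cases.
\end{proof}

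Lemma~\ref{lem:iso} handles circuits whose points have almost the same size. For the other circuits, a weaker saving suffices, but it has to be uniform in the sizes $n_i$.

\begin{lemma}\label{lem:aniso}
Let $d\ge100$, and write $n=n_{d+1}$. Then
\[
 \Prob\big(\mathcal E_{d+1}\text{ and }\|x_{d+1}\|_\infty\ge n/4\big)\lesssim\frac{n^\eps}{\Pi_{d+1}}\Big(1+\frac{n^{0.9}}{n_1}\Big).
\]
\end{lemma}

\begin{proof}
Put $m\defeq n_{d-1}$ and $P\defeq\Pi_{d-1}\le m^{d-1}$.

\emph{Step 1: relations of small height.} Suppose that $P\ge m^{22}$ and $n\le h\le P^{2/3}m^{-4}$. For $i\le d-1$, let $\kappa_i\defeq\log P/\log n_i\ge22$, and let $p_i$ be the largest even integer not exceeding $\kappa_i$. Then $\sum_i1/\kappa_i=1$ and
\[
 h\le n_i^{(2\kappa_i-12)/3}\le n_i^{(2p_i-7)/3}.
\]
Bound the factors with $i=d,d+1$ by $1$. H\"older's inequality and Lemma~\ref{lem:moment} give
\[
 \int\prod_{i=1}^{d+1}|G_{n_i,h}|\le\prod_{i=1}^{d-1}\Big(\int G_{n_i,h}^{p_i}\Big)^{1/\kappa_i}\lesssim h^{-5}.
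\]
By Lemma~\ref{lem:CS}, if $P\ge m^{22}$, then the circuits with $h(\lambda)\le P^{2/3}m^{-4}$ have total probability $O(n^\eps/\Pi_{d+1})$. We discard these circuits.

\emph{Step 2: the remaining spheres.} Let $s=(a,b)$ be the primitive coefficient vector of the sphere. By Lemma~\ref{lem:dual}, it is both $n_d$-regular and $n$-regular. Since $x_{d+1}$ lies on the sphere, $|b|\ge|a||x_{d+1}|\ge|a|n/4$. Thus $|s|_{n_d}\asymp|s|_n\asymp|b|$.

Fix a power of two $X$, and let $\pi(X)$ be the probability of the remaining circuits with $X/2<|s|_n\le X$. By Lemma~\ref{lem:dual} and Step~1, we need only consider $X$ such that
\begin{equation}\label{eq:X1}
 X\lesssim Pn_d^2\le n_d^{d+1}
\end{equation}
and
\begin{equation}\label{eq:X2}
 X\lesssim n^2n_dm^4P^{1/3}\le n^2n_dm^{(d+11)/3}\qquad\text{if }P\ge m^{22}.
\end{equation}
There are $O(\log n)$ such values. They all satisfy $X\lesssim n^{d/2-2}$, by \eqref{eq:X1} if $P<m^{22}$ and by \eqref{eq:X2} otherwise. Define
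\[
 \phi\defeq1+\min\{X,P^{1/2}\}\,m^{2-d/2}\qquad\text{and}\qquad\psi\defeq1+Xn_d^{2-d/2}.
\]

Condition on $x_1,\dots,x_{d-1}$, which we may assume to be linearly independent. Let $N$ be the number of primitive $s\in W_{d-1}$ with $|s|_n\le X$. The lattice $W_{d-1}$ has a basis $(0,b_0),(a_1,b_1)$, where $b_0$ is a primitive normal to $x_1,\dots,x_{d-1}$ and $a_1\ne0$. As $|b_0|=\Delta_{d-1}$, its determinant with respect to $|\cdot|_n$ is at least $n\Delta_{d-1}$. If $N>2$, then two of the vectors counted are independent, and \eqref{eq:volume} applies. Hence
\[
 N\lesssim\frac{X^2}{n\Delta_{d-1}}+\mathbf 1\{w_{d-1}\le X\}.
\]
Lemmas~\ref{lem:det} and~\ref{lem:seq} now give
\[
 \E N\lesssim n^\eps\Big(\frac{X^2}{nP}+\min\Big\{1,\frac{\phi X^2}P\Big\}\Big).
\]
By Lemma~\ref{lem:point}, each relevant sphere contains both $x_d$ and $x_{d+1}$ with probability $O(n^\eps\psi/(n_dnX^2))$. Therefore
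\[
 \pi(X)\lesssim\frac{n^\eps}{\Pi_{d+1}}\,\Omega,\qquad\text{where }\Omega\defeq\Big(\frac1n+\min\Big\{\frac P{X^2},\phi\Big\}\Big)\psi.
\]

\emph{Step 3: bounding $\Omega$.} It remains to show that $\Omega\lesssim1+n^{0.9}/n_1$. If $P<m^{22}$, then $P^{1/2}\le m^{11}$ and $X\lesssim n_d^{24}$, so $\phi,\psi\lesssim1$. The same conclusion holds if $X\le m^{d/2-2}$. In both cases $\Omega\lesssim1$.

Otherwise, \eqref{eq:X2} holds and $X>m^{d/2-2}$. Together these give $m^{(d-34)/6}\lesssim n^3$, so that $m\lesssim n^{3/11}$ because $d\ge100$. Expanding the product, and using $\min\{P/X,\phi X\}\le(P\phi)^{1/2}$ and $n_d\ge m$, we obtain
\begin{equation}\label{eq:Omega}
 \Omega\le\frac1n+\phi+(P\phi)^{1/2}m^{2-d/2}+\frac{Xn_d^{2-d/2}}n.
\end{equation}
Since $P\le m^{d-1}$, we have $\phi\lesssim m^{3/2}$. So the first three terms are $O(m^{9/4})$, and
\[
 n_1m^{9/4}\le m^{13/4}\lesssim n^{39/44}\le n^{0.9}.
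\]
For the last term, \eqref{eq:X2} gives $X\lesssim n^2n_d^{(d+14)/3}$. The geometric mean of this bound and \eqref{eq:X1}, with weights $6/7$ and $1/7$, is $X\lesssim n^{12/7}n_d^{(3d+29)/7}$. As $n_1\le n_d$, it follows that
\[
 n_1\cdot\frac{Xn_d^{2-d/2}}n\lesssim n^{5/7}n_d^{(100-d)/14}\le n^{5/7}.
\]
Thus every term of \eqref{eq:Omega} is $O(n^{0.9}/n_1)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main} (c)]
Put $n\defeq2^T$. Suppose first that $t\ge(1-2\gamma)T-1$. Every point in the relevant shells is then selected with probability $O(\alpha n^{-(d-1)(1-2\gamma)})$. For $k\in\{d,d+1\}$, Lemma~\ref{lem:iso} bounds the expected number of spherical circuits with $k+1$ points by
\[
 O\big(\alpha^3n^{dk-2+\eps-(d-1)(k+1)(1-2\gamma)}\big).
\]
The exponent equals $k-d-1+2\gamma(d-1)(k+1)+\eps$, which is at most $0.6$ for small $\eps$.

Now suppose that $t<(1-2\gamma)T-1$. By \eqref{eq:circuits} with $k=d$, the circuits with $d+1$ points contribute $O(\alpha^3n^{1-2\gamma+\eps})$. Since $t\le T-2$, a point of $R_T$ and a point of $R_t$ differ by at least $n/4$ in some coordinate. So we may apply Lemma~\ref{lem:aniso} in \eqref{eq:transfer}. For each of the $O(T^d)$ choices of intermediate shells, the spherical circuits with $d+2$ points contribute
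\[
 \lesssim\alpha^3n_0n^\eps\Big(1+\frac{n^{0.9}}{n_1}\Big)\le\alpha^3n^\eps\big(2^t+n^{0.9}\big)\lesssim\alpha^3n^{1-2\gamma+\eps},
\]
where we used $n_0=2^t\le n_1$. Taking $\eps$ small in terms of $\gamma$ gives $\E Y^{\rm round}_{t,T}\lesssim\alpha^3n^{1-\gamma}$ in both cases.
\end{proof}

\end{document}
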